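# Almost Free Groups: The Known Closure Operations Are Optimal

Claude

*Autonomous unpublished manuscript*

## Annotated Content

§1 - The minimal set of incompactness
[We state a converse to the main theorem of [Sh 523]: among the cardinals with an explicit name, its closure operations give all those in which ZFC provides an almost free non-free group.]

§2 - Almost free groups give non-reflecting systems
[We reduce the algebra to a reflection property of families of sets.]

§3 - Forcing reflection
[We extend the forcing of [MgSh 204] to arbitrary length and give a criterion for reflection in the extension.]

§4 - Compactness passes from $\varepsilon$ to $\rho^{+\varepsilon+\beta}$
[This includes the case in which $\varepsilon$ is a regular cardinal.]

§5 - The whole first gap can be compact
[Consistently, $\aleph_{\omega^2}$-free implies $\aleph_{\omega_1+1}$-free. Neither cardinal can be improved.]

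§6 - All terms together
[We prove the main theorem and say what remains open.]

## §1 The Minimal Set of Incompactness

**1.0 Definition.** All groups are abelian. A group is $\lambda$-free if its subgroups of cardinality $<\lambda$ are free.

1) The incompactness spectrum $SP$ consists of $\aleph_0$ and the uncountable $\lambda$ for which there is a $\lambda$-free non-free group of cardinality $\lambda$.

2) $C_0$ is the closure of $\{\aleph_0\}$ under $\chi\mapsto\chi^+$ and $(\chi,\kappa)\mapsto\chi^{+(\kappa+1)}$.

3) A *term* is an expression for an ordinal built from $0$ and $1$ by ordinal addition, multiplication, exponentiation and the function $\xi\mapsto\aleph_\xi$.

Every member of $SP$ is regular, by singular compactness [Sh 52]. For uncountable $\lambda$, membership in $SP$ is equivalent to $NPT(\lambda,\aleph_0)$ by [Sh 161], so our theorems apply also to transversals of families of countable sets.

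Continuing [MgSh 204], Shelah proved in [Sh 523, 2.2, 2.3]:

**1.1 Theorem (ZFC).** $C_0\subseteq SP$.

In the remark after [Sh 523, 2.3] he suggests that $C_0$ is the minimal set of incompactness. We prove this for all cardinals named by terms.

**1.2 Theorem.** *Assume that ZFC with a proper class of supercompact cardinals is consistent. Then ZFC + GCH is consistent with all of the following statements together:*
$$SP\cap[\aleph_t,\aleph_{t+\omega_1}]=C_0\cap[\aleph_t,\aleph_{t+\omega_1}]\qquad(t\text{ a term}).$$
*Hence for every term $t$, ZFC proves that there is an $\aleph_t$-free non-free group of cardinality $\aleph_t$ if and only if $\aleph_t\in C_0$.*

For example, almost free can imply free simultaneously in $\aleph_{\omega_1\cdot\omega+\omega_1+1}$, $\aleph_{\omega_1^2+1}$, $\aleph_{\omega_\omega+1}$ and $\aleph_{\omega_{\omega^2+1}+1}$. The proof has two main ingredients.

**1.3 Theorem.** *Assume GCH and that there is a proper class of supercompact cardinals. Let $\varepsilon\notin SP$ be an infinite additively indecomposable ordinal, $\beta<\varepsilon$, and $\rho\ge\varepsilon$ a regular cardinal. Then some set forcing adding no subsets of $\rho$ forces GCH and $SP\cap[\rho^{+\varepsilon},\rho^{+\varepsilon+\beta}]=\emptyset$.*

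**1.4 Theorem.** *If ZFC with infinitely many supercompact cardinals is consistent, then so is ZFC + GCH + "every $\aleph_{\omega^2}$-free group of cardinality $\le\aleph_{\omega_1}$ is free".*

Both bounds in 1.4 are sharp, as $\aleph_{\omega\cdot n+1}$ and $\aleph_{\omega_1+1}$ belong to $C_0$.

**On the history.** For background see [EM]. Magidor and Shelah [MgSh 204] proved the consistency of $\aleph_{\omega^2+1}\notin SP$, and of $SP$ being bounded by the first fixed point of the $\aleph$ function. Their forcing has since been combined with square [FH]. It was also used in [Sh 1028] to show that consistently every non-zero $\aleph_{\omega_1\cdot\omega}$-free group has a non-zero homomorphism to $\mathbb Z$.

The forcing of §3, and its analysis through a product of collapses modulo bounded sets, are adapted from [MgSh 204], with supports as in [Mg]. For $\varepsilon$ of countable cofinality, 1.3 stays close to their argument. There are two new difficulties.

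- If $\varepsilon$ is regular, full reflection at $\rho^{+\varepsilon+1}$ is false, by [Sh 523, 2.6]. We use $\varepsilon\notin SP$ to show that less reflection suffices.
- In 1.4, countably many measures must serve uncountably many successors of singulars. A related problem for Chang's conjecture is studied in [EH].

**1.5 Convention.** $q\le p$ means that $q$ is stronger, and "$\theta$-closed" refers to sequences of length $<\theta$. $\mathrm{Col}(\theta,\Lambda)$ is ${}^{<\theta}\Lambda$, ordered by extension. Products have full support unless we say otherwise.

We use Easton's lemma freely: if $|\mathbb B|\le\tau$ and $\mathbb B'$ is $\tau^+$-closed, then every $\tau$-sequence of ordinals added by $\mathbb B\times\mathbb B'$ is added by $\mathbb B$. As usual it follows, under GCH, that our products of collapses on successive intervals preserve GCH and all cardinals outside those intervals.

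**1.6 Fact.** 1) ([C, §14]) Let $\theta\le\Lambda$ with $\theta$ regular. Suppose a separative $\theta$-closed forcing of size $\Lambda$ has $\Lambda$ pairwise incompatible conditions below each condition, and forces $|\Lambda|=\theta$. Then it is equivalent to $\mathrm{Col}(\theta,\Lambda)$.

2) Assume GCH. Let $\rho$ be regular, $\ell\le\rho$, and $\langle\kappa_i:i<\ell\rangle$ an increasing sequence of supercompact cardinals above $\rho$. After a suitable $\rho^+$-closed set forcing, GCH holds and each $\kappa_i$ is supercompact in every extension by a $\kappa_i^+$-directed closed forcing which forces GCH.

Part (2) is Laver's theorem [L], applied successively to each $\kappa_i$ above its predecessors, with inverse limits. One admits as iterands only posets which force GCH. Laver's lifting argument is unchanged, and the usual count of names gives GCH at limit stages. We call the resulting universe *prepared*. GCH itself can be forced while preserving all supercompact cardinals [Me].

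## §2 Almost Free Groups Give Non-Reflecting Systems

**2.1 Definition.** Let $\aleph_0\le\chi<\lambda=\mathrm{cf}(\lambda)$.

1) A *$(\lambda,\chi)$-system* is a sequence $\bar u=\langle u_\delta:\delta\in S\rangle$ with $S\subseteq\lambda$ stationary, $u_\delta\subseteq\delta$ and $|u_\delta|\le\chi$.

2) $\bar u$ *reflects at* $\eta$ if $\eta>\chi$ is regular and there is $T\subseteq S$, with increasing enumeration $\langle\delta_\xi:\xi<\eta\rangle$, such that
$$\Big\{\xi<\eta:u_{\delta_\xi}\subseteq\bigcup_{\zeta<\xi}u_{\delta_\zeta}\Big\}\text{ is stationary in }\eta.$$
We use this definition also in extensions where $\lambda$ is collapsed.

3) Given $\bar a=\langle a_\gamma:\gamma<\lambda\rangle$, a sequence of ordinals $<\delta$ is *$\delta$-approachable* if it has limit length and all its proper initial segments belong to $\{a_\gamma:\gamma<\delta\}$.

4) $\bar u$ is *tame* if for some $\bar a$, for stationarily many $\delta\in S$, the set $u_\delta$ is included in the range of a $\delta$-approachable sequence of length $<\chi^+$.

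**2.2 Observation.** Let $\bar u$ be a $(\lambda,\chi)$-system.

1) Let $\eta>\chi$ be regular, $Z\subseteq\eta$ stationary, and $\langle\delta_\xi:\xi\in Z\rangle$ increasing in $S$. Let $\langle x_\xi:\xi<\eta\rangle$ be a continuous increasing chain of sets of size $<\eta$, with $u_{\delta_\xi}\subseteq x_\xi$ for $\xi\in Z$. Then $\bar u$ reflects at $\eta$. In particular, $\bar u$ reflects at $\lambda$.

2) Under GCH, if $\lambda=\nu^+$ with $\nu>\chi$ regular, then $\bar u$ is tame.

*Proof.* 1) Outside a non-stationary set, each $\xi\in Z$ is the $\xi$-th member of $Z$. Also, two continuous $\eta$-chains of sets of size $<\eta$ with the same union agree on a club. Apply this after intersecting each $x_\xi$ with $\bigcup_{\zeta\in Z}u_{\delta_\zeta}$.

2) Let $\bar a$ list the sequences from $\lambda$ of length $<\chi^+$. As $\nu^\chi=\nu$, for club many $\delta$ all such sequences bounded in $\delta$ are listed before $\delta$. Enumerate $u_\delta$ increasingly, and append $\omega$ zeros if it is bounded in $\delta$. $\square_{2.2}$

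**2.3 Claim.** *Let $\varepsilon\notin SP$ be a regular cardinal. Let $K_j\subseteq K$ $(j<\varepsilon)$ be subgroups of a group $L$, such that each member of $K$ belongs to $K_j$ for all large enough $j$. If every $L/K_j$ is free, then $L/K$ is free.*

*Proof.* Take a counterexample with $\tau=|L|$ minimal. If $\tau<\varepsilon$ then $K=K_j$ for some $j$, so $\tau\ge\varepsilon>\aleph_0$. The hypothesis passes to subgroups of $L$, so by minimality $L/K$ is $\tau$-free. Hence $\tau\in SP$. Therefore $\tau$ is regular and $\tau>\varepsilon$.

Write $L$ as the union of a continuous chain $\langle L_\xi:\xi<\tau\rangle$ of smaller subgroups. For each $j$, for club many $\xi$, the image of $L_\xi$ in $L/K_j$ is generated by part of a fixed basis. Intersecting these $\varepsilon$ clubs, we may assume that all the groups $L/(L_\xi+K_j)$ are free.

Apply minimality to $L_{\xi+1}$, with the subgroups $L_{\xi+1}\cap(L_\xi+K_j)$ and $L_{\xi+1}\cap(L_\xi+K)$. We get that $(L_{\xi+1}+K)/(L_\xi+K)$ is free. As $(L_0+K)/K$ is free too, $L/K$ is free, a contradiction. $\square_{2.3}$

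**2.4 Claim.** *Let $\mu$ be a singular cardinal and $\lambda=\min(SP\setminus\mu)$.*

*1) For some $\chi<\mu$ there is a $(\lambda,\chi)$-system which reflects at no $\eta<\lambda$.*

*2) Suppose also that $\varepsilon<\mu$ is regular and $\varepsilon\notin SP$. Suppose that for club many $\delta<\lambda$ we are given an increasing sequence $\langle w_{\delta,j}:j<\varepsilon\rangle$ of sets of size $<\mu$ with union $\delta$. Then the system can be taken to be $\langle w_{\delta,j}:\delta\in S\rangle$ for some $j$ and $S$.*

*Proof.* Let $A$ be a $\lambda$-free non-free group with universe $\lambda$. Let $S$ be the set of $\delta<\lambda$ such that $\delta$ is a subgroup and $A/\delta$ is not $\lambda$-free. It is stationary, since otherwise $A$ would be free.

For $\delta\in S$, a non-free subgroup of $A/\delta$ of least size is countable or has its size in $SP\cap\lambda$. So there is a subgroup $L_\delta$ of $A$ of size $<\mu$ with $L_\delta/(L_\delta\cap\delta)$ not free. We choose $u_\delta\subseteq\delta$ such that

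$(*)$ if $B$ is a subgroup and $u_\delta\subseteq B\subseteq\delta$, then $L_\delta/(L_\delta\cap B)$ is not free.

For (1), take $u_\delta=L_\delta\cap\delta$. For (2), intersect $S$ with the given club. Then some $w_{\delta,j}$ satisfies $(*)$. [Why? Otherwise pick a counterexample $B_j$ for each $j$, and apply 2.3 to $K_j=L_\delta\cap B_j$ and $K=L_\delta\cap\delta$.]

Shrink $S$ so that $j$ is constant, $|L_\delta|,|u_\delta|\le\chi$ for a fixed $\chi<\mu$, and $L_\delta\subseteq\delta'$ for $\delta<\delta'$ in $S$.

Suppose $\langle\delta_\xi:\xi<\eta\rangle$ witnesses reflection at $\eta<\lambda$. For $\xi\le\eta$ let $B_\xi$ be generated by $\bigcup_{\zeta<\xi}(L_{\delta_\zeta}\cup u_{\delta_\zeta})$. For stationarily many $\xi$ we have $u_{\delta_\xi}\subseteq B_\xi\subseteq\delta_\xi$, and then $B_\eta/B_\xi$ is not free by $(*)$. Hence $B_\eta$ is not free. But $|B_\eta|\le\eta<\lambda$, a contradiction. $\square_{2.4}$

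The next proof is the approachability argument of [Sh 108].

**2.5 Claim.** *If $\bar u$ is a tame $(\lambda,\chi)$-system and $\chi<\eta=\mathrm{cf}(\eta)<\lambda\le\Lambda$, then $\mathrm{Col}(\eta,\Lambda)$ forces that $\bar u$ reflects at $\eta$.*

*Proof.* Let $g:\eta\to\Lambda$ be the generic surjection and $x_\xi=\lambda\cap g[\xi]$. We show that $Z=\{\xi:(\exists\delta\in S)\ u_\delta\subseteq x_\xi\subseteq\delta\}$ is stationary.

Let $p$ be a condition and $\dot E$ a name for a club of $\eta$. Take $N\prec(H(\Theta),\in,<^*)$, with $\Theta$ large, containing $p,\dot E,\bar a,\eta,\Lambda$, such that $N\cap\lambda=\delta\in S$ and $u_\delta$ is covered by a sequence $s$ as in 2.1(4).

Put $p_0=p$ and take unions at limits. Let $p_{\zeta+1}$ be the $<^*$-least extension of $p_\zeta$ which has $s(\zeta)$ in its range and forces that $\dot E$ meets $(\mathrm{lh}(p_\zeta),\mathrm{lh}(p_{\zeta+1}))$. For $\zeta<\mathrm{lh}(s)$, the condition $p_\zeta$ is definable from $s\restriction\zeta\in N$. As $\eta\subseteq N$, its range is included in $N$. So the union of the $p_\zeta$ forces its own length into $\dot E\cap Z$.

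Choose a witness $\delta_\xi$ for each $\xi\in Z$. Since $\bigcup_\xi x_\xi=\lambda$, for club many $\xi$ we have $\delta_\zeta\in x_\xi$ for all $\zeta\in Z\cap\xi$. On this club the $\delta_\xi$ increase, and 2.2(1) applies. $\square_{2.5}$

**2.6 Claim.** *Let $J$ be generic for $\mathbb D=\prod_{i<\ell}\mathbb D_i$, and let $J^*=\{d\in\mathbb D:(\exists i<\ell)\ d_{\ge i}\in J_{\ge i}\}$. Suppose $\lambda$ is regular uncountable in $V[J]$ and $\sum_{i<\ell}|\mathbb D_{<i}|<\lambda$. Then every club of $\lambda$ in $V[J]$ includes a club in $V[J^*]$.*

*Proof.* Let $\dot E$ name the club. For $\gamma<\lambda$, let $Y_\gamma$ be the set of values which members of $J^*$ force for $\min(\dot E\setminus(\gamma+1))$. In $V[J]$, the set $J^*$ is a union of fewer than $\lambda$ sets of pairwise compatible conditions. So $Y_\gamma$ is bounded in $\lambda$. It contains the true value, hence the non-zero closure points of $\gamma\mapsto\sup Y_\gamma$ form the required club. $\square_{2.6}$

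## §3 Forcing Reflection

**3.1 Context.** GCH holds, $\rho$ is regular, and $\ell\le\rho$ is a limit ordinal. The sequence $\langle\kappa_i:i<\ell\rangle$ of measurable cardinals above $\rho$ is increasing with limit $\mu$. For each $i$, $U_i$ is a normal measure on $\kappa_i$, and $b_i$ is an ordinal with $2\le b_i\le\rho$. Put
$$\mu_i=\sup(\{\rho\}\cup\{\kappa_k:k<i\}),\qquad\theta_i=\mu_i^{++},$$
$$\mathbb C=\prod_{i<\ell}\mathrm{Col}(\theta_i,\kappa_i),\qquad\mathbb B_i(\alpha)=\mathrm{Col}(\alpha^{+b_i+1},\kappa_i).$$

The ultraproduct $\prod_\alpha\mathbb B_i(\alpha)/U_i$ is $\kappa_i^+$-closed, and only $\kappa_i^+$ of its dense subsets lie in $\mathrm{Ult}(V,U_i)$. So we can fix a filter $\Gamma_i$, generated by a decreasing $\kappa_i^+$-sequence, which meets all of them.

Let $\mathcal F_i$ be the set of functions $F$ such that $\mathrm{dom}(F)\in U_i$ consists of inaccessibles above $\theta_i$, $F(\alpha)\in\mathbb B_i(\alpha)$, and $[F]\in\Gamma_i$. Write $F'\le F$ if $\mathrm{dom}(F')\subseteq\mathrm{dom}(F)$ and $F'(\alpha)\supseteq F(\alpha)$ on $\mathrm{dom}(F')$. Fewer than $\kappa_i$ members of $\mathcal F_i$ always have a lower bound.

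**3.2 Definition.** A condition in $\mathbb P$ is a sequence $\langle p(i):i<\ell\rangle$ in which each $p(i)$ is of one of two kinds:

(a) *open*: a pair $(c,F)\in\mathrm{Col}(\theta_i,\kappa_i)\times\mathcal F_i$;

(b) *decided*: a triple $(c,\alpha,f)$ with $\alpha\in(\theta_i,\kappa_i)$ inaccessible, $c\in\mathrm{Col}(\theta_i,\alpha)$ and $f\in\mathbb B_i(\alpha)$.

Only finitely many coordinates are decided. The order is coordinatewise. In each of the following cases we require $c'\supseteq c$:

- $(c',F')\le(c,F)$ if $F'\le F$;
- $(c',\alpha,f)\le(c,F)$ if $\alpha\in\mathrm{dom}(F)$ and $f\supseteq F(\alpha)$;
- $(c',\alpha,f')\le(c,\alpha,f)$ if $f'\supseteq f$.

We write $q\le^*p$ if $q\le p$ and they have the same decided coordinates. Let $c(p)\in\mathbb C$ be the sequence of first components of $p$.

Note that $\mathbb P=\mathbb P_{<i}\times\mathbb P_{\ge i}$, that $|\mathbb P_{<i}|\le\mu_i^+$, and that $(\mathbb P_{\ge i},\le^*)$ is $\theta_i$-closed.

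**3.3 Claim.** *1) Let $p\in\mathbb P$, $i<\ell$, and let $\mathcal D$ be a family of at most $\mu_i$ downward closed subsets of $\mathbb P$. There is $q\le^*p$ with $q_{<i}=p_{<i}$ such that for all $k\in[i,\ell)$, $s\in\mathbb P_{<k}$ and $D\in\mathcal D$:*
$$\text{if }s^\frown r\in D\text{ for some }r\le^*q_{\ge k},\text{ then }s^\frown q_{\ge k}\in D.$$

*2) For every $p$ and every sentence $\varphi$, some $q\le^*p$ decides $\varphi$. The same holds for each $\mathbb P_{\ge i}$.*

*Proof.* 1) Go through $k\in[i,\ell)$ in increasing order. At stage $k$, run through the at most $\mu_k^+$ pairs $(s,D)$, and $\le^*$-extend the part from $k$ on to a suitable $r$ whenever there is one. Coordinate $k$ is changed at most $\mu_k^+$ times, so all the needed lower bounds exist.

2) Take $q$ from (1), for $i=0$ and the set of conditions deciding $\varphi$. Fix an open coordinate $q(i)=(c_0,F_0)$. Let $s\in\mathbb P_{<i}$ and $c\supseteq c_0$. By the genericity of $\Gamma_i$ there is $F_{s,c}\le F_0$ such that one of the following holds for all $\alpha\in\mathrm{dom}(F_{s,c})$:

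(i) $s^\frown(c,\alpha,F_{s,c}(\alpha))^\frown q_{>i}$ forces $\varphi$;

(ii) this condition forces $\neg\varphi$;

(iii) for no $f\supseteq F_{s,c}(\alpha)$ does $s^\frown(c,\alpha,f)^\frown q_{>i}$ decide $\varphi$.

Take a lower bound in $\Gamma_i$ and a diagonal intersection. This gives $F'\le F_0$ such that $\alpha\in\mathrm{dom}(F_{s,c})$ and $F'(\alpha)\supseteq F_{s,c}(\alpha)$ whenever $\alpha\in\mathrm{dom}(F')$, $s\in\mathbb P_{<i}$ and $c_0\subseteq c\in\mathrm{Col}(\theta_i,\alpha)$. Replacing $F_0$ by $F'$ at every open coordinate, we get $q'\le^*q$.

Let $r\le q'$ decide $\varphi$, with as few decided coordinates as possible. Suppose $r\not\le^*q'$. Let $i$ be the last newly decided coordinate, and write $s=r_{<i}$ and $r(i)=(c,\alpha,f)$.

By (1), $r_{\le i}{}^\frown q_{>i}$ decides $\varphi$. So (i) or (ii) holds for $(s,c)$. It follows that $s^\frown(c,F_{s,c})^\frown q_{>i}$ decides $\varphi$, since its extensions with $i$ decided are dense below it. By (1) again, $s^\frown q_{\ge i}$ decides $\varphi$. Then so does $s^\frown q'_{\ge i}$, against the choice of $r$. $\square_{3.3}$

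**3.4 Claim.** *Let $H\subseteq\mathbb C$ be generic, $H^*$ as in 2.6, and $\mathbb P^*=\{p\in\mathbb P:c(p)\in H^*\}$. Let $G\subseteq\mathbb P^*$ be generic over $V[H]$. Then:*

*(a) $G$ is $\mathbb P$-generic over $V$, and $H^*\in V[G]$;*

*(b) in $V[G]$, all regular cardinals above $\mu$ are preserved and $2^\mu=\mu^+$;*

*(c) for regular $\lambda>\mu$, each stationary subset of $\lambda$ in $V[G]$ meets each club of $\lambda$ in $V[H]$.*

*Proof.* Call $i$ a *cut* of $p$ if $p$ is open from $i$ on and $c(p)_{\ge i}\in H_{\ge i}$. For $p\in\mathbb P^*$, every large enough $i$ is a cut.

(a) Let $D\in V$ be dense in $\mathbb P$ and let $i$ be a cut of $p$. The set $\{c(q)_{\ge i}:q\le p,\ q\in D\}$ is dense below $c(p)_{\ge i}$, so it meets $H_{\ge i}$. Hence $D\cap\mathbb P^*$ is dense in $\mathbb P^*$. By density again, $c\in H^*$ if and only if $c(p)_{\ge i}\le c_{\ge i}$ for some $p\in G$ and some $i$.

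(b) $V[H]$ satisfies GCH and has the same regular cardinals above $\mu$ as $V$. Two conditions with a common cut $i$ and the same part below $i$ are compatible in $\mathbb P^*$. So $\mathbb P^*$ is $\mu^+$-c.c., and it has size $\le\mu^+$. Thus (b) holds in $V[H][G]$, and therefore in $V[G]$.

(c) By (a) and 2.6. $\square_{3.4}$

Every $p\in\mathbb P$ belongs to such a $G$, so (b) is forced by $\mathbb P$.

**3.5 Conclusion.** *Let $G\subseteq\mathbb P$ be generic, and let $\alpha_i$ be the point it chooses at coordinate $i$. Then $V[G]$ satisfies GCH and has no new subsets of $\rho$. Its cardinals in $(\mu_i,\kappa_i]$ are the $V$-cardinals $\mu_i^+$, $\theta_i$ and $\alpha_i^{+b}$ for $1\le b\le b_i+1$. If $\eta\in(\alpha_i,\alpha_i^{+b_i}]$ is regular in $V$, then it remains regular and its stationary subsets remain stationary.*

*Proof.* By 3.3(2) and closure, $\mathbb P_{\ge i}$ adds no subsets of $\mu_i^+$. As $|\mathbb P_{<i}|\le\mu_i^+$, every subset of $\mu_i^+$ in $V[G]$ lies in $V[G_{<i}]$.

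Consequently the subsets of $\kappa_i^+$ lie in an extension of $V$ by
$$\mathbb P_{<i}\times\mathrm{Col}(\theta_i,\alpha_i)\times\mathbb B_i(\alpha_i).$$
Now use Easton's lemma and count names. In particular, the subsets of $\eta$ are added by the first two factors, whose product has size $\alpha_i<\eta$.

For limit $i$, the preservation of $\mu_i^+$ and GCH at $\mu_i$ follow from 3.4(b) applied to $\mathbb P_{<i}$. From $\mu$ on, use 3.4(b) and $|\mathbb P|=\mu^+$. $\square_{3.5}$

**3.6 Definition.** 1) Let $V'\supseteq V$ have the same $\kappa_i^+$-sequences of ordinals as $V$. We say $U_i$ is *active* in $V'$ if $V'$ has a $\kappa_i^{+b_i}$-supercompactness embedding $\mathbf j$ with critical point $\kappa_i$ such that $U_i=\{X\subseteq\kappa_i:\kappa_i\in\mathbf j(X)\}$.

2) A system in $V[H_{>i}]$ is *$i$-good* if there is a generic extension $V'$ of $V[H_{>i}]$ in which $U_i$ is active and the system reflects at $\kappa_i^{+b}$ for some $1\le b\le b_i$.

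In both parts, the successors of $\kappa_i$ are computed in $V'$.

**3.7 Observation.** Suppose $V$ is prepared, and $\mathbb R$ is a product of $\kappa_i^{++}$-closed collapses which forces GCH. Then $U_i$ can be chosen so that $\mathbb R$ forces it to be active.

*Proof.* $\kappa_i$ is supercompact in $V^{\mathbb R}$. A measure derived from a suitable embedding has size $\kappa_i^+$, so it lies in $V$. Since $\mathbb R$ is weakly homogeneous, every condition forces this measure to be active. $\square_{3.7}$

**3.8 Lemma.** *In context 3.1, let $\lambda=\nu^+>\mu$.*

*1) Suppose that for unboundedly many $i<\ell$, $\mathbb C_{>i}$ forces that every $(\lambda,\mu_i)$-system is $i$-good. Then $\mathbb P$ forces that every $(\lambda,\chi)$-system with $\chi<\mu$ reflects at some $\eta<\mu$.*

*2) Let $\bar w\in V$ be a $(\lambda,\chi)$-system, $\chi<\mu$. Suppose that for unboundedly many $i$, $\mathbb C_{>i}$ forces that every restriction of $\bar w$ to a stationary subset of its domain is $i$-good. Then $\mathbb P$ forces that every such restriction reflects at some $\eta<\mu$.*

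*Proof.* 1) Let $p$ force that $\langle\dot u_\delta:\delta\in\dot S\rangle$ is a $(\lambda,\chi)$-system. We may assume that $\dot S$ consists of limit ordinals and that $\dot u_\delta\subseteq\{\dot h(\delta,\zeta):\zeta<\chi\}\subseteq\delta$. We look for an extension of $p$ forcing reflection. Take a generic $H\subseteq\mathbb C$ with $c(p)\in H$.

*Step A: codes.* A *code* is a partial function $f\in V$ from some $\mathbb P_{<k}$, $k<\ell$, into $\lambda$. For a generic $G$, let $\mathrm{val}_G(f)$ be the least value of $f$ on $G_{<k}$, or $0$ if there is none.

In $V$ there is $\sigma<\mu$ such that each $\gamma<\lambda$ can be written as $\bigcup_{j<\sigma}D_j(\gamma)$, with at most $\nu$ codes having range included in $D_j(\gamma)$. [Why? If $\mathrm{cf}(\nu)>\mu$, take $\sigma=1$. Otherwise take $\sigma=\mathrm{cf}(\nu)$ and $|D_j(\gamma)|<\nu$. In both cases use GCH.]

Let $X_\delta$ be the set of codes whose range is included in some $D_j(\gamma)$ with $\gamma<\delta$. The $X_\delta$ form a continuous chain of sets of size $<\lambda$. Identify the codes with ordinals $<\lambda$. Then $X_\delta\subseteq\delta$ for all $\delta$ in a club $E\in V$.

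*Step B: fixing the lower part.* By 3.4(a),(c), the set of $\delta\in E$ forced into $\dot S$ by some extension of $p$ in $\mathbb P^*$ is stationary in $V[H]$. Choose such a condition for each of these $\delta$. On a stationary subset, the conditions have a common cut, and $\mathrm{cf}^V(\delta)$ is either constant below $\mu$ or always above $\mu$.

Choose $i$ as in the hypothesis, above this cut, so that $\mu_i$ is at least $\chi$, $\sigma$, and the constant cofinality if there is one. Shrinking again, we fix the part of the conditions below $i$ and their first component at $i$.

So for some $s\in\mathbb P_{<i}$ and $c\in\mathrm{Col}(\theta_i,\kappa_i)$, the following set $S'$ is stationary. It consists of the $\delta\in E$ with $\mathrm{cf}^V(\delta)\notin(\mu_i,\mu]$ for which there is $q$ satisfying

$(*)_\delta$ $\quad q\le p$, $\ q\Vdash\delta\in\dot S$, $\ q_{<i}=s$, $\ q$ is open from $i$ on, $\ c(q)(i)=c$, and $c(q)_{>i}\in H_{>i}$.

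The set $S'$ belongs to $V[H_{>i}]$, and from now on we work there.

For $\delta\in S'$ choose $p_\delta$ satisfying $(*)_\delta$. By the genericity of $H_{>i}$, we may also require the conclusion of 3.3(1) for all $k>i$, with respect to the sets of conditions deciding $\dot h(\delta,\zeta)$, $\zeta<\chi$. Write $p_\delta(i)=(c,F_\delta)$.

*Step C: a system of codes.* For $\zeta<\chi$ and $i<k<\ell$, define a code by
$$f_{\delta,\zeta,k}(t)=\gamma\iff t\in\mathbb P_{<k},\ \gamma<\delta\ \text{ and }\ t^\frown(p_\delta)_{\ge k}\Vdash\dot h(\delta,\zeta)=\gamma.$$
For fixed $\delta$, these codes take at most $\mu$ values altogether. By the restriction on $\mathrm{cf}^V(\delta)$, there is $y_\delta\subseteq\delta$ of size $\le\mu_i$ such that each of these values is below a member of $y_\delta$.

Let $v_\delta$ consist of the restrictions of the $f_{\delta,\zeta,k}$ to the preimages of the sets $D_j(\gamma)$, for $j<\sigma$ and $\gamma\in y_\delta$. Then $|v_\delta|\le\mu_i$ and $v_\delta\subseteq X_\delta$. So $\bar v=\langle v_\delta:\delta\in S'\rangle$ is a $(\lambda,\mu_i)$-system. Each $v_\delta$ is in $V$, and

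$(**)$ $\quad p_\delta\Vdash\dot u_\delta\subseteq\mathrm{val}_{\dot G}[v_\delta]$.

[Why? Let $r\le p_\delta$ in $G$ decide $\dot h(\delta,\zeta)$, and take $k>i$ above its decided coordinates. By the choice of $p_\delta$, the value is $f_{\delta,\zeta,k}(r_{<k})$, and this code takes no other value on $G_{<k}$. The value lies in some $D_j(\gamma)$ with $\gamma\in y_\delta$.]

*Step D: reflecting.* Let $V'$, $b$ and $\mathbf j:V'\to M$ witness that $\bar v$ is $i$-good, and let $T$ witness its reflection at $\kappa_i^{+b}$.

We have $\mathbf j(v_\delta)=\mathbf j[v_\delta]$. So in $M$, the set $\mathbf j[T]$ witnesses that $\mathbf j(\bar v)$ reflects at $\kappa_i^{+b}$. As $U_i$ is derived from $\mathbf j$, the sequences $\mathbf j(F_\delta)(\kappa_i)$ for $\delta\in T$ are defined and pairwise compatible. Also $\mathbf j(c)=c\in\mathrm{Col}(\theta_i,\kappa_i)$. By elementarity there are $\alpha<\kappa_i$ and $T'\subseteq S'$ such that:

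(a) $T'$ witnesses that $\bar v$ reflects at $\eta=\alpha^{+b}$;

(b) $c\in\mathrm{Col}(\theta_i,\alpha)$;

(c) the sequences $F_\delta(\alpha)$ for $\delta\in T'$ are defined and pairwise compatible.

The sequence $\langle(p_\delta,v_\delta):\delta\in T'\rangle$ has size $\eta<\kappa_i$, so it lies in $V$. As $\eta\le\alpha^{+b_i}$, the union $f=\bigcup_{\delta\in T'}F_\delta(\alpha)$ belongs to $\mathbb B_i(\alpha)$. The conditions $(p_\delta)_{>i}$, $\delta\in T'$, are open everywhere and have their first components in $H_{>i}$. So they have a common $\le^*$-extension $r$. Thus
$$q=s^\frown(c,\alpha,f)^\frown r$$
extends $p_\delta$ for every $\delta\in T'$.

Let $G\ni q$ be generic over $V$, and let $\langle\delta_\xi:\xi<\eta\rangle$ enumerate $T'$. Then $T'\subseteq\dot S[G]$. By 3.5, the stationary subset of $\eta$ given by (a) is still stationary. By $(**)$, Observation 2.2(1) applies with
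$$x_\xi=\mathrm{val}_G\Big[\bigcup_{\zeta<\xi}v_{\delta_\zeta}\Big].$$
So $q$ forces reflection at $\eta$.

2) The same proof works with $v_\delta=w_\delta$ and the identity in place of $\mathrm{val}_G$. No codes are needed. $\square_{3.8}$

## §4 Compactness Passes from $\varepsilon$ to $\rho^{+\varepsilon+\beta}$

**4.1 Claim.** *Assume GCH and let $\mu$ be singular. Let $\bar a=\langle a_\gamma:\gamma<\mu^+\rangle$ list the sequences of length $<\mu$ from $\mu^+$. There is a forcing $\mathbb A$ of size $\mu^+$ such that:*

*(a) for each regular uncountable $\theta<\mu$, $\mathbb A\times\mathrm{Col}(\theta,\mu^+)$ is equivalent to $\mathrm{Col}(\theta,\mu^+)$;*

*(b) $\mathbb A$ adds no $\mu$-sequences of ordinals, so it preserves cardinals and GCH;*

*(c) in $V^{\mathbb A}$, for club many $\delta<\mu^+$ there is a $\delta$-approachable sequence of length $<\mu$ which is cofinal in $\delta$.*

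*Proof.* The conditions are the non-empty closed bounded $k\subseteq\mu^+$ all of whose limit points have a sequence as in (c). They are ordered by end extension.

Consider the pairs $(k,s)\in\mathbb A\times\mathrm{Col}(\theta,\mu^+)$ such that $\sup\mathrm{ran}(s)=\max k$ and every proper initial segment of $s$ is listed before $\max k$. They are dense: append one large enough ordinal to both $k$ and $s$.

They are also $\theta$-closed. Given a decreasing sequence, take unions. If the maxima are eventually constant, we are done. Otherwise they have a limit $\delta$, and the union of the second components is $\delta$-approachable and cofinal in $\delta$. So $\delta$ can be added to the first component.

Now (a) follows from 1.6(1). By (a), no sequence of length $<\mu$ is added, and (b) follows because $\mu$ is singular. The limit points of the generic club give (c). $\square_{4.1}$

**Proof of 1.3.** Let $\ell=\mathrm{cf}(\varepsilon)$. Choose supercompact cardinals $\langle\kappa_i:i<\ell\rangle$ above $\rho$. By 1.6(2) we may assume that $V$ is prepared. None of our forcings adds a subset of $\rho$, so $\varepsilon\notin SP$ throughout.

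Choose ordinals $b_i<\varepsilon$ with supremum $\varepsilon$ and $b_i\ge2+\beta$. If $\ell<\varepsilon$, require also $b_i\ge\ell+\beta$. This is possible since $\varepsilon$ is indecomposable.

By 3.5, after forcing with $\mathbb P$ the cardinals in $(\mu_i,\kappa_i]$ have order type between $b_i$ and $b_i+3$. A sum of fewer than $\ell$ ordinals below $\varepsilon$ is below $\varepsilon$. Hence $\mathbb P$ forces $\mu=\rho^{+\varepsilon}$.

The regular cardinals in $[\mu,\mu^{+\beta}]$ are the cardinals $\lambda=\mu^{+\zeta}$ with $\zeta\le\beta$ a successor ordinal.

*Case 1: $\ell<\varepsilon$.* By 3.7, choose $U_i$ to be active after $\mathbb C_{>i}$. In $V[H_{>i}]$ we have $\mu^{+\zeta}=\kappa_i^{+\ell+\zeta}$, and $\ell+\zeta\le b_i$. Every $(\lambda,\mu_i)$-system there reflects at $\lambda$, so it is $i$-good with $V'=V[H_{>i}]$.

By 3.8(1) and 2.4(1), $\mathbb P$ forces that none of these $\lambda$ is $\min(SP\setminus\mu)$, as required.

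*Case 2: $\varepsilon$ is a regular cardinal.* Choose $U_i$ to be active after $\mathrm{Col}(\kappa_i^{++},\mu^+)$. Let $V_1$ be an extension of $V$ by the forcing $\mathbb A$ of 4.1. We force with $\mathbb P$ over $V_1$. By 4.1(b), $V_1$ satisfies context 3.1 with the same $\mathbb C$ and $\mathbb P$.

Let $V'$ be an extension of $V_1[H_{>i}]$ by $\mathrm{Col}(\kappa_i^{++},\mu^+)$. By 4.1(a) and 1.6(1), $V'$ is an extension of $V$ by that same collapse. So $U_i$ is active in $V'$.

First let $\lambda=\mu^{+\zeta}$ with $\zeta\ge2$. The collapse has size $<\lambda$, so it preserves stationary subsets of $\lambda$. It makes $\lambda=\kappa_i^{+1+\zeta}$. So all $(\lambda,\mu_i)$-systems are $i$-good, and as in Case 1, $\lambda\ne\min(SP\setminus\mu)$ in $V_1[G]$.

It remains to treat $\lambda=\mu^+$. Work first in $V_1$. Fix surjections $g_\gamma:\mu\to\gamma+1$ for $\gamma<\lambda$, and sequences $s_\delta$ as in 4.1(c). For $j<\varepsilon$, let $s_{\delta,j}$ be the concatenation of the sequences
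$$g_{s_\delta(\xi)}\restriction\mu_j\qquad(\xi<\mathrm{lh}(s_\delta)),$$
and let $w_{\delta,j}$ be its range. Then $s_{\delta,j}$ has length $<\mu$, and the $w_{\delta,j}$ increase with $j$ and have union $\delta$.

A proper initial segment of $s_{\delta,j}$ is determined by $j$, its length, and a proper initial segment of $s_\delta$. So for all $\delta$ in some club $E\in V_1$, every $s_{\delta,j}$ is $\delta$-approachable.

Suppose $\lambda\in SP$ in $V_1[G]$. Since $\varepsilon\notin SP$, Claim 2.4(2) gives $j$ and a system $\langle w_{\delta,j}:\delta\in S\rangle$ which reflects nowhere below $\lambda$. Shrinking $S$ and increasing $\chi<\mu$, we may assume that it is a restriction of
$$\bar w=\langle w_{\delta,j}:\delta\in E,\ \mathrm{lh}(s_{\delta,j})\le\chi\rangle\in V_1.$$
If $\mu_i\ge\chi$, then in $V_1[H_{>i}]$ every restriction of $\bar w$ to a stationary set is tame. By 2.5 it reflects at $\kappa_i^{++}$ in $V'$, so it is $i$-good. Now 3.8(2) gives a contradiction. $\square_{1.3}$

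## §5 The Whole First Gap Can Be Compact

For $\varepsilon=\omega^2$, Theorem 1.3 does not reach $\rho^{+\omega^2\cdot2}$. To reach $\rho^{+\omega_1}$, we choose the singular cardinals of the final model so that the same measures serve all of them. We use the following relative of Friedman's property [Fr], obtained by shooting a closed set in the manner of [BHK].

**5.1 Definition.** $(\star)$ says that for every cardinal $\tau$ there is $\Lambda$ with the following property. Suppose the increasing $\omega$-sequences from $\Lambda$ are coloured with $\tau$ colours. Then there are a colour and an increasing continuous sequence $\langle\xi_\gamma:\gamma<\omega_1\rangle$ in $\Lambda$ such that, for each limit $\beta<\omega_1$, some $\omega$-subsequence converging to $\xi_\beta$ has that colour.

**5.2 Claim.** *1) $(\star)$ is preserved by any set forcing which preserves $\omega_1$.*

*2) If GCH holds and $\kappa$ is supercompact, then some forcing of size $<\kappa$ forces GCH and $(\star)$.*

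*Proof.* 1) A $\mathbb B$-name $\dot f$ for a $\tau$-colouring induces the colouring
$$z\mapsto\{(p,\xi):p\Vdash\dot f(z)=\xi\}$$
of the sequences in $V$. This has at most $2^{|\mathbb B|\cdot\tau}$ colours. Sequences with the same induced colour are forced to have the same $\dot f$-colour.

2) A *pattern* is a pair $(\sigma,\mathcal Z)$, where $\sigma$ is a double successor cardinal and $\mathcal Z$ is a set of increasing $\omega$-sequences from $\sigma$ with a member inside every club of $\sigma$. It *fits* a colouring $f$ on $\Lambda$ if there is an increasing $\pi:\sigma\to\Lambda$, continuous at points of cofinality $\omega$, such that $f(\pi\circ z)$ is constant for $z\in\mathcal Z$.

Let $\tau=\tau^\kappa>\kappa$ and $\Lambda=\tau^{++}$, and let $f$ be a $\tau$-colouring on $\Lambda$. As an intersection of $\tau$ clubs of $\Lambda$ is a club, some colour class $\mathcal Z$ gives a pattern $(\Lambda,\mathcal Z)$. Let $\mathbf j:V\to M$ be a $\Lambda$-supercompactness embedding with critical point $\kappa$. In $M$ this pattern fits $\mathbf j(f)$, by the map $\mathbf j\restriction\Lambda$. So some pattern in $V_\kappa$ fits $f$.

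Any $\kappa$ many $\tau$-colourings can be merged into one. Hence a single pattern in $V_\kappa$ fits all $\tau$-colourings on $\tau^{++}$. Fix a pattern $(\sigma,\mathcal Z)\in V_\kappa$ which does so for arbitrarily large $\tau$.

Let $\mathbb S$ consist of the non-empty countable closed $s\subseteq\sigma$ such that each limit point of $s$ is the supremum of a member of $\mathcal Z$ lying inside $s$. Order it by end extension.

$\mathbb S$ adds no $\omega$-sequences of ordinals. [Why? Let $s$ and dense open sets $D_n$ be given. By GCH, for club many $\xi>\max s$, every condition bounded in $\xi$ has extensions in each $D_n$ bounded in $\xi$. Take $z\in\mathcal Z$ inside this club. At step $n$, extend into $D_n$ below $z(n)$ and then add $z(n)$. The union, together with $\sup z$, is a condition.]

The generic set meets every unbounded subset of $\sigma$ from $V$, and its proper initial segments are countable. So it is a club of order type $\omega_1$, and $\sigma$ is collapsed to $\aleph_1$. As $|\mathbb S|=\sigma$, GCH is preserved.

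Finally, given a name for a colouring on a large enough $\tau^{++}$ as above, take $\pi$ fitting the induced colouring from (1). The image of the generic club under $\pi$ is as required. $\square_{5.2}$

**5.3 Theorem.** *Assume GCH and $(\star)$. Let $\rho$ be regular uncountable, with infinitely many supercompact cardinals above it. Then some set forcing adding no subsets of $\rho$ forces GCH and $SP\cap[\rho^{+\omega^2},\rho^{+\omega_1}]=\emptyset$.*

*Proof.* Let $\ell=\omega$ and $b_i=\omega+1$. By 1.6(2) and 5.2(1), we may assume that $V$ is prepared for supercompact cardinals $\langle\kappa_i:i<\omega\rangle$ above $\rho$.

*Stage A: the measures.* For an increasing $\omega$-sequence $z$ of cardinals above $\mu$, let
$$\mathbb R^i_z=\mathrm{Col}(\kappa_i^{++},z(0)^+)\times\prod_{n<\omega}\mathrm{Col}(z(n)^{++},z(n+1)^+).$$
It forces $(\sup z)^+=\kappa_i^{+\omega+1}$. By 3.7, choose a measure $U^z_i$ which it forces to be active. Colour $z$ by $\langle U_i^z:i<\omega\rangle$. There are at most $\mu^+$ colours.

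Apply $(\star)$ to the increasing enumeration of the cardinals above $\mu$, and put $\mu$ in front of the resulting sequence. We obtain:

- an increasing continuous sequence of cardinals $\langle\nu_\gamma:\gamma\le\omega_1\rangle$ with $\nu_0=\mu$;
- for each limit $\beta<\omega_1$, ordinals $0=e_\beta(0)<e_\beta(1)<\cdots$ with limit $\beta$, such that the sequences $z_\beta=\langle\nu_{e_\beta(n+1)}:n<\omega\rangle$ all have the same colour.

Let $\Xi=\nu_{\omega_1}^+$. We can now choose $U_i$ so that it is active

- after $\mathbb C_{>i}$, if $i\equiv0\pmod3$;
- after $\mathrm{Col}(\kappa_i^{++},\Xi)$, if $i\equiv1\pmod3$;
- after $\mathbb R^i_{z_\beta}$ for every limit $\beta<\omega_1$, if $i\equiv2\pmod3$.

*Stage B: the forcing above $\mu$.* We collapse between consecutive $\nu_\gamma$'s. We also add, for each limit $\beta$, a generic for the tail of $\mathbb R^i_{z_\beta}$ modulo finite. This will let us pass to the full generic without destroying stationary sets.

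Let $I=\omega_1\cup\{(\beta,n):\beta<\omega_1\text{ limit},\ n<\omega\}$. Attach ordinals $l(x)<r(x)\le h(x)$ to each $x\in I$ as follows:
$$(l,r,h)(\gamma)=(\gamma,\gamma+1,\gamma+1),\qquad(l,r,h)(\beta,n)=(e_\beta(n),e_\beta(n+1),\beta).$$
For $X\subseteq I$ let $\mathbb R_X=\prod_{x\in X}\mathrm{Col}(\nu_{l(x)}^{++},\nu_{r(x)}^+)$. Define the countable sets
$$I_\gamma=\{x:h(x)\le\gamma\},\qquad I_{\beta,n}=\{(\beta,n)\}\cup\{x:e_\beta(n)\le l(x),\ h(x)\le e_\beta(n+1)\}.$$
For fixed $\beta$, the $I_{\beta,n}$ are pairwise disjoint subsets of $I_\beta$.

Let $\mathcal I$ be the ideal of sets $Y\subseteq I\setminus\omega_1$ which, for each limit $\beta$, meet only finitely many $I_{\beta,n}$. Let $\mathbb Q_X$ be the set $\mathbb R_X$ with the preorder
$$q\le p\iff\{x\in X:q(x)\not\supseteq p(x)\}\in\mathcal I.$$
The identity is a projection from $\mathbb R_X$ onto $\mathbb Q_X$. For disjoint $X,Y$ we have $\mathbb Q_{X\cup Y}=\mathbb Q_X\times\mathbb Q_Y$, and $\mathbb Q_Y$ is trivial when $Y\in\mathcal I$. We need two facts.

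$(*)_1$ For $\gamma<\omega_1$, the set $\{x:l(x)<\gamma<h(x)\}$ belongs to $\mathcal I$.

[Why? It is disjoint from $\omega_1$. It is disjoint from $I_{\beta,n}$ if $\beta\le\gamma$, and also if $e_\beta(n)\ge\gamma$.]

$(*)_2$ For limit $\beta<\omega_1$, the set $I_\beta\setminus\bigcup_nI_{\beta,n}$ belongs to $\mathcal I$.

[Why? It is disjoint from $\omega_1$ and from each $I_{\beta,n}$. If $\beta'>\beta$, then $I_{\beta',m}\cap I_\beta=\emptyset$ for large $m$. If $e_\beta(n)<\beta'\le e_\beta(n+1)$, then $I_{\beta',m}\subseteq I_{\beta,n}$ for large $m$.]

Our final model $W$ is the extension of $V$ by $\mathbb Q_I\times\mathbb P$. Let $G$ be the generic for $\mathbb P$, and let $V^\gamma$ be the intermediate extension by $\mathbb Q_{I_\gamma}$.

The forcing $\mathbb Q_{I_\gamma}\times\mathbb P$ has size $\le\nu_\gamma^+$. By $(*)_1$, the factor $\mathbb Q_{I\setminus I_\gamma}$ is a projection of a $\nu_\gamma^{++}$-closed forcing. Hence:

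$(*)_3$ $W$ and $V^\gamma[G]$ have the same $\nu_\gamma^+$-sequences of ordinals. So do $V^{\mathbb Q_I}$ and $V^\gamma$.

Here and below, successors of the $\nu_\gamma$ are computed in $V$.

By $(*)_3$, $\mathbb Q_I$ preserves $\mu^+$ and each $\nu_\gamma^{++}$. For limit $\beta\le\omega_1$ it preserves $\nu_\beta^+$, since a cofinal sequence of length $<\nu_\beta$ would be added by a forcing of size $<\nu_\beta$. It collapses the cardinals in each interval $(\nu_\gamma^{++},\nu_{\gamma+1}^+]$.

GCH is preserved: at regular cardinals by $(*)_3$ and counting names, and at the singular cardinals $\nu_\beta$ because no $\omega_1$-sequences are added. The same reasoning applies to each $V^\gamma$. So these models satisfy context 3.1, with the same $\mathbb C$ and $\mathbb P$.

By 3.5, $W$ satisfies GCH, $\mu=\rho^{+\omega^2}$ and $\nu_{\omega_1}=\rho^{+\omega_1}$.

*Stage C: reflection.* Let $\lambda\in(\mu,\nu_{\omega_1})$ be regular in $W$. By 2.4(1), it suffices to show that in $W$ every $(\lambda,\chi)$-system with $\chi<\mu$ reflects below $\mu$. By $(*)_3$, it is enough to verify the hypothesis of 3.8(1) over some $V^\gamma$ with $\lambda\le\nu_\gamma^+$.

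*Case 1: $\lambda=\mu^+$.* Work over $V^0=V$, with $i\equiv0$. In $V[H_{>i}]$, the measure $U_i$ is active and $\lambda=\kappa_i^{+\omega+1}$. So every $(\lambda,\mu_i)$-system is $i$-good.

*Case 2: $\lambda=\nu_\gamma^{++}$.* Work over $V^{\gamma+1}$, with $i\equiv1$. Let $\bar v$ be a $(\lambda,\mu_i)$-system in $V^{\gamma+1}[H_{>i}]$. There $\lambda$ is the successor of a regular cardinal above $\mu$, so $\bar v$ is tame by 2.2(2).

We have $\mathbb Q_{I_{\gamma+1}}=\mathbb Q_{I_\gamma}\times\mathbb R_{\{\gamma\}}$. Force with the quotient $\mathbb R_{I_\gamma}/\mathbb Q_{I_\gamma}$. It has size $<\lambda$, so $\bar v$ remains a tame system. Then force with $\mathrm{Col}(\kappa_i^{++},\Xi)$, obtaining $V'$. By 2.5, $\bar v$ reflects at $\kappa_i^{++}$ in $V'$.

Over $V$, the model $V'$ is an extension by $\mathbb R_{I_{\gamma+1}}\times\mathbb C_{>i}\times\mathrm{Col}(\kappa_i^{++},\Xi)$. By 1.6(1), this is equivalent to its last factor. So $U_i$ is active in $V'$, and $\bar v$ is $i$-good.

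*Case 3: $\lambda=\nu_\beta^+$ with $\beta$ limit.* Work over $V^\beta$, with $i\equiv2$. Let $\bar v$ be a $(\lambda,\mu_i)$-system in $V^\beta[H_{>i}]$, with domain $S$.

Put $\mathbb D_n=\mathbb R_{I_{\beta,n}}$ and $\mathbb D=\prod_n\mathbb D_n$. By $(*)_2$, $\mathbb Q_{I_\beta}$ is a projection of $\mathbb D$. Force with the quotient, obtaining $J\subseteq\mathbb D$ generic over $V[H_{>i}]$. Then force with $\mathrm{Col}(\kappa_i^{++},z_\beta(0)^+)$, obtaining $V'$. By 1.6(1),
$$\mathbb C_{>i}\times\mathbb D_0\times\mathrm{Col}(\kappa_i^{++},z_\beta(0)^+)\simeq\mathrm{Col}(\kappa_i^{++},z_\beta(0)^+),$$
$$\mathbb D_{n+1}\simeq\mathrm{Col}(z_\beta(n)^{++},z_\beta(n+1)^+).$$
So $V'$ is an extension of $V$ by $\mathbb R^i_{z_\beta}$. In it, $U_i$ is active and $\lambda=\kappa_i^{+\omega+1}$.

It remains to see that $S$ is stationary in $V'$. A set in $\mathcal I$ meets only finitely many $I_{\beta,n}$. So $d\in J^*$ if and only if some condition in the $\mathbb Q_{I_\beta}$-generic extends $d$ coordinatewise on all but finitely many $I_{\beta,n}$. Hence $J^*\in V^\beta$.

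By 2.6, applied over $V[H_{>i}]$, the set $S$ is stationary in $V[H_{>i}][J]$. The last collapse has size $<\lambda$, so $S$ is stationary in $V'$. Therefore $\bar v$ reflects at $\kappa_i^{+\omega+1}$ in $V'$, and it is $i$-good. $\square_{5.3}$

**Proof of 1.4.** Force GCH, then apply 5.2(2), then apply 5.3 with $\rho=\aleph_1$. Suppose a group of size $\le\aleph_{\omega_1}$ were $\aleph_{\omega^2}$-free and not free. The least size of a non-free subgroup would belong to $SP\cap[\aleph_{\omega^2},\aleph_{\omega_1}]$, which is empty. $\square_{1.4}$

## §6 All Terms Together

Write an ordinal $\gamma$ as a non-increasing finite sum of additively indecomposable ordinals, its *summands*. Call a summand *bad* if it is not in $C_0\cup\{1\}$. Directly from the definition of $C_0$ we have:

**6.1 Observation.** $\aleph_\gamma\in C_0$ if and only if $\gamma=0$ or $\gamma$ is a successor ordinal with no bad summand.

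The value of a term is below the first fixed point of the $\aleph$ function. It has a normal form in which each summand is either $\aleph_s$ with $s>0$, or $\omega^s$ with $s<\omega^s$, where $s$ is again in normal form. The usual rules for Cantor normal forms compute and compare these expressions, treating the uncountable $\aleph_s$ as epsilon numbers ordered by their indices.

So the order of terms, and which of their summands are bad, do not depend on the model of ZFC. A bad summand of the form $\omega^s$, $s<\omega^s$, is not a cardinal.

**Proof of 1.2.** By the compactness theorem of first-order logic, it suffices to treat a finite set $F$ of terms. We may assume that they are in normal form and that $F$ is closed under subterms. Start with GCH, $(\star)$ and a proper class of supercompact cardinals. These hypotheses survive each of the finitely many set forcings below, by 5.2(1).

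By 1.1, 6.1 and singular compactness, we need only arrange $\aleph_\gamma\notin SP$ for those $\gamma\in\bigcup_{t\in F}[t,t+\omega_1)$ which have a bad summand.

Let $\gamma$ have a bad summand, and let $p$ be the largest one. Define an interval $J(\gamma)$ containing $\gamma$:

(A) If $p$ is uncountable, let $a$ be the sum of the summands $\ge p$ of $\gamma$, and let $J(\gamma)=[a,a+p)$.

(B) If $p$ is countable, let $a$ be the sum of the uncountable summands of $\gamma$, plus $\omega^2$, and let $J(\gamma)=[a,a+\omega_1)$.

Any two such intervals are equal or disjoint. All members of $[t,t+\omega_1)$ have the same uncountable summands, so each $t\in F$ contributes just one interval. If it is of type (A), then $p>\omega_1$, so it also contains $t+\omega_1$.

We treat these finitely many intervals in increasing order, evaluating the terms in the current model. For an interval $J$ with left endpoint $a$, choose a regular $\rho<\aleph_a$ such that:

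- $\rho$ is above $\sup J$ and above all the cardinals treated so far;
- $\rho^{+p}=\aleph_a$ in type (A), and $\rho^{+\omega^2}=\aleph_a$ in type (B).

Every large enough regular $\rho<\aleph_a$ will do. [Why? $\aleph_a$ is a limit cardinal greater than $|\sup J|$. The part treated in an earlier interval of type (A) is bounded in that interval. The supremum of an earlier interval of type (B) has no bad summand, so it is strictly below $a$.]

A forcing which adds no subsets of $\rho$ preserves the work already done, and the values of the terms up to $\sup J$.

*Case 1: $J$ has type (B).* Apply 5.3.

*Case 2: $J$ has type (A).* In the current model $p\notin SP$. This is clear unless $p=\aleph_s$ with $s$ a successor. In that case $s\in F$ has a bad summand by 6.1, and $s<p\le a$. So $J(s)$ is an earlier interval, and $\aleph_s\notin SP$ has already been arranged.

Now apply 1.3 with $\varepsilon=p$, taking $\beta<p$ so that $a+\beta\ge t+\omega_1$ for all $t\in F\cap J$.

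After the last interval, GCH and the statements for all $t\in F$ hold. The final assertion of 1.2 follows from this and 1.1. $\square_{1.2}$

**6.2 Remark.** We have not proved the consistency of the single sentence $SP=C_0$. Theorem 1.2 is a scheme, each finite part of which holds in a forcing extension, and it says nothing about cardinals outside the intervals $[\aleph_t,\aleph_{t+\omega_1}]$.

The first gap of $C_0$ which is not treated in full is $[\aleph_{\omega_1\cdot\omega},\aleph_{\omega_2}]$. By 1.3, for each single $\gamma\in[\omega_1\cdot\omega,\omega_2)$ one can force $\aleph_\gamma\notin SP$ without adding subsets of $\omega_2$. We leave open whether this can be done for all these $\gamma$ at once.

## References

[BHK] J. Baumgartner, L. Harrington and E. Kleinberg. Adding a closed unbounded set. *Journal of Symbolic Logic*, 41, 1976.

[C] J. Cummings. Iterated forcing and elementary embeddings. In *Handbook of Set Theory*. Springer, 2010.

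[EM] P. Eklof and A. Mekler. *Almost Free Modules: Set-Theoretic Methods*. North-Holland, revised edition, 2002.

[EH] M. Eskew and Y. Hayut. Global Chang's Conjecture and singular cardinals. arXiv:1812.11768.

[FH] L. Fontanella and Y. Hayut. Square and Delta reflection. arXiv:1602.01264.

[Fr] H. Friedman. On closed sets of ordinals. *Proceedings of the American Mathematical Society*, 43, 1974.

[L] R. Laver. Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing. *Israel Journal of Mathematics*, 29, 1978.

[Mg] M. Magidor. How large is the first strongly compact cardinal? *Annals of Mathematical Logic*, 10, 1976.

[MgSh 204] M. Magidor and S. Shelah. When does almost free imply free? (For groups, transversals, etc.). *Journal of the American Mathematical Society*, 7:769–830, 1994.

[Me] T. Menas. Consistency results concerning supercompactness. *Transactions of the American Mathematical Society*, 223, 1976.

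[Sh 52] S. Shelah. A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals. *Israel Journal of Mathematics*, 21, 1975.

[Sh 108] S. Shelah. On successors of singular cardinals. In *Logic Colloquium '78*, pages 357–380. North-Holland, 1979.

[Sh 161] S. Shelah. Incompactness in regular cardinals. *Notre Dame Journal of Formal Logic*, 26:195–228, 1985.

[Sh 523] S. Shelah. Existence of almost free abelian groups and reflection of stationary set. *Mathematica Japonica*, 45:1–14, 1997. arXiv:math/9606229.

[Sh 1028] S. Shelah. Quite free complicated abelian groups, pcf and black boxes. arXiv:1404.2775.
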